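\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\wN}{\mathrm{width}^N}
\newcommand{\wD}{\mathrm{width}^D}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sep}{\$}

\title{Beyond Wheeler Languages: Computing the Nondeterministic Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The Burrows-Wheeler Transform \cite{BW94} sorts the positions of a string by their contexts, and the sorted list can be searched quickly. Gagie, Manzini, and Sir\'en \cite{GMS17} observed that the idea applies to every automaton whose states can be totally ordered in agreement with the co-lexicographic order of the words reaching them. The languages of such automata are the \emph{Wheeler languages}. Alanko, D'Agostino, Policriti, and Prezza proved that one can test in polynomial time whether the language of a given DFA is Wheeler \cite[Thm.~3.4]{ADPP21}.

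Cotumaccio and Prezza \cite{CP21} extended the method to all automata by allowing the order to be partial. The cost of a search then depends on the \emph{width} of the order, that is, the size of its largest antichain. The least width of an NFA for a language $\LL$ is denoted by $\wN(\LL)$, and the least width of a DFA by $\wD(\LL)$. Both are equal to $1$ exactly for Wheeler languages. Above that level they differ. Consider, with the alphabetical order,
\[\LL=ax^*b~|~cx^*d~|~ex^*(b|d).\]
The increasing sequence $ax\prec cx\prec ex\prec axx\prec\cdots$ visits three residuals infinitely often, which forces $\wD(\LL)\ge3$ \cite{CDPP23}. The third residual is the union of the other two, so an NFA needs only two $x$-loops, and $\wN(\LL)=2$.

The test of \cite{ADPP21} has since been improved in several directions. For a DFA with $n$ states and $m$ transitions it can be done in time $O(mn)$, and strongly subquadratic time would refute the Strong Exponential Time Hypothesis \cite{BCK23}. For an NFA the problem is PSPACE-complete \cite{DMP23}. The minimum Wheeler DFA can be built in time almost linear in its size \cite{BCPP26}. The deterministic width can be computed in time $m^{O(p)}$, where $p$ is its value \cite{CDPP23}, and the conditionally optimal exponent is known \cite{BCK24}.

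Much less is known about the nondeterministic width. It satisfies $\wN(\LL)\le\wD(\LL)\le 2^{\wN(\LL)}-1$, and the gap can be large \cite{CDPP21}. In Table~1 of \cite{CDPP23}, the only algorithm listed for it is the test of \cite{ADPP21} for width $1$. To our knowledge, it was not known whether $\wN(\LL)\le p$ is decidable for any $p\ge2$. The difficulty is that an NFA of small width may need many states, with no evident bound on their number.

In this paper we show that the nondeterministic width is computable, and we determine the complexity of every level.

\begin{main}
The problem of deciding whether $\wN(\LL)\le p$, given an automaton for $\LL$, has the following complexity.
\begin{center}
\begin{tabular}{l|ccc}
input & fixed $p\le3$ & fixed $p\ge4$ & $p$ part of the input\\\hline
DFA & in P & NP-complete & NEXPTIME-complete\\
NFA & PSPACE-complete & NEXPTIME-complete & NEXPTIME-complete
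\end{tabular}
\end{center}
All the lower bounds hold over a binary alphabet.
\end{main}

Thus the polynomial test of \cite{ADPP21} extends to widths $2$ and $3$, and no further unless P${}={}$NP. The two cases with $p=1$ are the known results recalled above, whose running times we do not improve.

Some ingredients are classical. We view an NFA as a family of languages closed under quotients up to union, and enlarge its members to intersections of residuals, as in NFA minimisation \cite{KW70}. Irreducible residuals are the states of the canonical automaton of \cite{DLT02}. Cycles on tuples of states are the tool used for the deterministic width in \cite{CDPP23,BCK24}. Our pumping at locally chosen positions is in the spirit of decidability results for block maps \cite{ST15} and de Bruijn graphs \cite{vG24}. Splitting a large condition into many small checks is familiar from the hardness of NFA universality and minimisation \cite{MS72,JR93}.

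\medskip

Section \emph{Basics} fixes the notation. Section \emph{Co-lex Automata and Convex Sets} gives a Myhill-Nerode theorem for the nondeterministic width and turns it into a finite condition on the minimum DFA. Section \emph{Testing the Width} contains the algorithms and the lower bounds. Some remaining questions are collected in \emph{Conclusions and Open Problems}.

\section{Basics}
\subsection{Automata}

Let $\Sigma$ be a finite, totally ordered alphabet. The \emph{co-lexicographic order} $\prec$ compares words letter by letter from the right, a proper suffix being smaller than the whole word. The same rule compares a finite word with a left-infinite word $z^\omega=\cdots zzz$. Note that $\alpha\prec\beta$ if and only if $\alpha z\prec\beta z$.

Throughout, $\LL$ is a non-empty regular language. For a language $K$ we write $z^{-1}K=\{\beta:z\beta\in K\}$. The languages $z^{-1}\LL$ are the \emph{residuals} of $\LL$. For a family $B$ of sets, $\gen B$ is the family of all unions of members of $B$, including $\emptyset$.

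If $u$ is a state of an NFA $(Q,s,\delta,F)$, then $I_u$ is the set of words reaching $u$ from $s$, and $L_u$ is the set of words accepted from $u$. The set $\lambda(u)$ consists of the labels of the transitions entering $u$, together with a new least letter $\#$ if $u=s$.

\begin{definition}[\cite{CDPP23}]
Consider an NFA in which every state lies on an accepting path. A \emph{co-lex order} is a partial order on its states such that, whenever $u<v$:
\begin{enumerate}
\item[(i)] $\max\lambda(u)\preceq\min\lambda(v)$;
\item[(ii)] if $u\in\delta(u',a)$ and $v\in\delta(v',a)$, then $u'\le v'$.
\end{enumerate}
The number $\wN(\LL)$ is the least width of a co-lex order on an NFA for $\LL$.
\end{definition}

Equality is always a co-lex order, so $\wN(\LL)$ is at most the number of states of any NFA for $\LL$.

\begin{lemma}[\cite{CP21}]\label{cross}
If $u<v$, $\alpha\in I_u$, $\beta\in I_v$, and $\beta\preceq\alpha$, then $\alpha\in I_v$ and $\beta\in I_u$.
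\end{lemma}
\begin{proof}
We use induction on $|\beta|$. If $\beta=\epsilon$, then $v=s$, and (i) gives $u=s$, which is impossible. So $\alpha=\alpha'a$ and $\beta=\beta'b$ with $b\preceq a$. By (i), $a=b$, hence $\beta'\preceq\alpha'$. Choose $a$-predecessors $u'$ of $u$ and $v'$ of $v$ with $\alpha'\in I_{u'}$ and $\beta'\in I_{v'}$. By (ii), $u'\le v'$. Then $\alpha'\in I_{v'}$ and $\beta'\in I_{u'}$, trivially if $u'=v'$ and by induction otherwise.
\end{proof}

\subsection{Convex Sets}

A set of words is \emph{convex} if it contains every word lying between two of its members. If $C$ is convex, so is $Cz$. In particular, $\Sigma^*z$ is convex.

\begin{definition}
A \emph{convex congruence} is a right invariant equivalence $W$ on $\Sigma^*$ with finitely many classes, all convex. Their number is $|W|$. If $w$ is a class, $[wz]$ is the class containing $wz$.
\end{definition}

The classes are regular and are linearly ordered by $\prec$. The common refinement of two convex congruences is again a convex congruence.

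\begin{lemma}\label{convex}
\begin{enumerate}
\item The convex hull of a regular set is regular. Given finitely many regular convex sets, there is a convex congruence in which each of them is a union of classes.
\item Let $W$ be a convex congruence. In a family of pairwise disjoint convex sets, fewer than $|W|$ members meet two classes.
\item Let $W$ be a convex congruence and $z\neq\epsilon$. For all large $M$, the words of $\Sigma^*z^M$ below $z^\omega$ lie in one class, and so do those above $z^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $I$ is regular, so are its downward and upward closures: an automaton reading from right to left guesses a word of $I$ and compares it with the input. The hull is the intersection of these closures. A regular convex set is the difference of two regular downward closed sets. For each such set $E$, the sets $\{\alpha:\alpha z\in E\}$, $z\in\Sigma^*$, are downward closed and finite in number. Declare two words equivalent if they belong to the same sets of this kind.

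(2) There are $|W|-1$ boundaries between consecutive classes. Two convex sets that both have words on each side of the same boundary must intersect.

(3) Take the last class containing a word $\beta\prec z^\omega$. If $M>|\beta|$, every word of $\Sigma^*z^M$ is greater than $\beta$. Those below $z^\omega$ therefore lie in the class of $\beta$. The other side is symmetric.
\end{proof}

\section{Co-lex Automata and Convex Sets}

\subsection{A Myhill-Nerode Theorem for the Nondeterministic Width}

\begin{definition}
A \emph{$p$-system} for $\LL$ consists of a convex congruence $W$ and, for each class $w$, a family $G_w$ of at most $p$ languages, such that $\LL\in\gen{G_{[\epsilon]}}$ and
\[a^{-1}K\in\gen{G_{[wa]}}\qquad\text{for all }K\in G_w,\ a\in\Sigma.\]
\end{definition}

By induction, the displayed condition holds for words in place of letters. In particular, $\alpha^{-1}\LL\in\gen{G_w}$ for every $\alpha\in w$. A system remains a system if we refine $W$ and let each new class inherit the family of the old class containing it.

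\begin{theorem}\label{MN}
The following are equivalent:
\begin{enumerate}
\item $\wN(\LL)\le p$.
\item $\LL$ has a $p$-system.
\item There are an NFA for $\LL$ and a convex congruence such that the words of each class reach, altogether, at most $p$ states.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). Take an NFA for $\LL$ with a co-lex order of width at most $p$. By Lemma~\ref{convex}, choose $W$ so that the convex hull of every $I_u$ is a union of classes. Let $Q_w$ be the set of states reached by words of $w$. Then $w$ is contained in the hull of $I_u$ for each $u\in Q_w$.

We claim that if $u<v$ are in $Q_w$, then $I_u\cap w=I_v\cap w$. If $\alpha\in I_u\cap w$, then $\alpha$ is in the hull of $I_v$, so some $\beta\in I_v$ satisfies $\beta\preceq\alpha$. Lemma~\ref{cross} gives $\alpha\in I_v$. The other inclusion is symmetric.

Consider the connected components of the comparability graph on $Q_w$. Representatives of distinct components form an antichain, so there are at most $p$ components. Let $G_w$ consist of the languages $\bigcup_{u\in C}L_u$, where $C$ is a component. By the claim, $\{s\}$ is a component of $Q_{[\epsilon]}$, so $\LL\in G_{[\epsilon]}$.

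It remains to show that $\delta(C,a)$, which is a subset of $Q_{[wa]}$, is a union of components. Let $u\in C$ and $v\in\delta(u,a)$, and let $v'\neq v$ be a state of $Q_{[wa]}$ comparable with $v$. Choose $\alpha\in I_u\cap w$. By the claim, $\alpha a\in I_{v'}$, so $v'\in\delta(u',a)$ for some $u'$ reached by $\alpha$. By (ii), $u'$ is comparable with $u$. Hence $u'\in C$.

(2) $\Rightarrow$ (1) and (3). Refine $W$ so that $\{\epsilon\}$ and all the sets $\Sigma^*a$ are unions of classes, and replace $G_{[\epsilon]}$ by $\{\LL\}$. Take as states the pairs $(w,K)$ with $K\in G_w$. The initial state is $([\epsilon],\LL)$, and $(w,K)$ is final if $\epsilon\in K$. There is an $a$-transition from $(w,K)$ to $([wa],K')$ if $K'\subseteq a^{-1}K$. By induction on the length of words, the language accepted from $(w,K)$ is $K$. This proves (3).

Now remove the useless states, and put $(w,K)<(w',K')$ if $w\prec w'$. Condition (i) holds because the words of a class share their last letter. Condition (ii) holds because $[wa]\prec[w'a]$ implies $w\prec w'$. Every antichain lies over a single class, which proves (1).

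(3) $\Rightarrow$ (2). Let $G_w$ consist of the languages $L_u$ of the states reached by words of $w$.
\end{proof}

Call an NFA \emph{$p$-local} if it satisfies (3) for the following congruence, for some $k$: two words are equivalent if they are equal or have a common suffix of length $k$. The language of a $p$-local NFA has width at most $p$.

\subsection{A Finite Characterisation}

Theorem~\ref{MN} gives no bound on $|W|$. We now replace $W$ by an object computed from the minimum complete DFA $\mathcal A=(Q,s,\delta,F)$ of $\LL$. Let $n=|Q|$, and write $qz$ for $\delta(q,z)$ and $Dz$ for $\{qz:q\in D\}$.

A \emph{loop} at a non-empty set $D\subseteq Q$ is a word $z\neq\epsilon$ with $Dz=D$. Then $z$ permutes $D$, so $z^{n!}$ fixes $D$ pointwise. A set with a loop is \emph{recurrent}. A recurrent set is \emph{thin} if its strongly connected component, in the graph with the labelled edges $D\xrightarrow{a}Da$, is a simple cycle. All loops at a thin set are powers of one word. A recurrent set that is not thin has two loops neither of which is a prefix of the other.

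Let $\RR$ be one of the following two families: all recurrent sets, or all recurrent sets of the form $Qz$. Everything in this subsection holds for both choices. Put
\[\mathcal X=\{z^\omega: z\text{ is a loop at a thin set in }\RR\}.\]
Then $|\mathcal X|\le|\RR|$. Moving one step backwards along a cycle shows that $\mathcal X$ is closed under deletion of the last letter. Let $W_0$ identify two words if they lie on the same side of every element of $\mathcal X$. By the closure property, $W_0$ is right invariant. So it is a convex congruence with at most $|\RR|+1$ classes. For a class $c$ of $W_0$, let $Q_c=\{s\alpha:\alpha\in c\}$.

\begin{definition}
A pair $(D,c)$, with $D\in\RR$ and $c$ a class of $W_0$, is \emph{stable} if some loop $z$ at $D$ satisfies $cz\subseteq c$. Its \emph{type} is the pair $\tau=(D_\tau,c_\tau)=(D\cap Q_c,\,c)$. We add an initial type $\tau_0$, with $D_{\tau_0}=\{s\}$ and with $c_{\tau_0}$ the class of $\epsilon$. For types $\tau$ and $\tau'\neq\tau_0$, there is an \emph{edge} $\tau\xrightarrow{z}\tau'$ whenever $D_\tau z\subseteq D_{\tau'}$ and $c_\tau z\subseteq c_{\tau'}$.
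\end{definition}

The next lemma is the key step. At a type, one can insert a word that $\mathcal A$ does not notice, but that brings an arbitrarily fine convex congruence to a known class.

\begin{lemma}\label{pump}
Let $W$ be a convex congruence refining $W_0$, and let $\tau\neq\tau_0$ be a type. There are a word $y_\tau$ and a class $w_\tau$ of $W$ such that $y_\tau$ fixes $D_\tau$ pointwise and $c_\tau y_\tau\subseteq w_\tau\subseteq c_\tau$.
\end{lemma}
\begin{proof}
Let $\tau$ be the type of $(D,c)$, and let $z$ be a loop at $D$ with $cz\subseteq c$. It suffices to find $y$ fixing $D$ pointwise such that $cy$ lies in $c$ and in a single class of $W$.

If $z^\omega\in\mathcal X$, then $c$ lies on one side of $z^\omega$. By Lemma~\ref{convex}(3), we can take $y=z^M$ for a large multiple $M$ of $n!$.

Suppose that $z^\omega\notin\mathcal X$. For large $M$, no element of $\mathcal X$ ends with $z^M$. Hence $\Sigma^*z^M$ lies in a single class of $W_0$, which must be $c$. Moreover, $D$ is not thin, so it has loops $z_1,z_2$ with $z_1z_2\neq z_2z_1$. The $2^k$ words $u\in\{z_1z_2,z_2z_1\}^k$ are loops at $D$ of equal length, so the sets $\Sigma^*u$ are pairwise disjoint. If $2^k\ge|W|$, one of them lies in a single class of $W$, by Lemma~\ref{convex}(2). For this $u$, take $y=(uz^M)^{n!}$.
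\end{proof}

Suppose that $(W,G)$ is a system and $W$ refines $W_0$. Put $G_\tau=G_{w_\tau}$ for $\tau\ne\tau_0$, and put $w_{\tau_0}=[\epsilon]$ and $G_{\tau_0}=\{\LL\}$. Then
\begin{align}
L_q&\in\gen{G_\tau}&&\text{for all }q\in D_\tau,\label{rows}\\
(zy_{\tau'})^{-1}K&\in\gen{G_{\tau'}}&&\text{for all }K\in G_\tau\text{ and all edges }\tau\xrightarrow{z}\tau'.\label{step}
\end{align}
For (\ref{rows}) with $\tau\neq\tau_0$, choose $\alpha\in c_\tau$ with $s\alpha=q$. Then $\alpha y_\tau$ lies in $w_\tau$ and still reaches $q$. For (\ref{step}), note that $w_\tau zy_{\tau'}\subseteq c_{\tau'}y_{\tau'}\subseteq w_{\tau'}$.

\begin{definition}
Assign to each type $\tau$ a family $B_\tau$ of at most $p$ languages, with $B_{\tau_0}=\{\LL\}$. For a walk $\tau_0\xrightarrow{z_1}\tau_1\cdots\xrightarrow{z_k}\tau_k$, put $S_0=\{\LL\}$ and
\[S_i=\{K'\in B_{\tau_i}: K'\subseteq z_i^{-1}K\text{ for some }K\in S_{i-1}\}.\]
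The assignment is a \emph{$p$-cover} if $\bigcup S_k=(z_1\cdots z_k)^{-1}\LL$ for every such walk. It is \emph{saturated} if every member of every $B_\tau$ is an intersection of residuals $L_q$ with $q\in D_\tau$, the empty intersection being $\Sigma^*$.
\end{definition}

The inclusion $\bigcup S_k\subseteq(z_1\cdots z_k)^{-1}\LL$ always holds. Note also that $sz_1\cdots z_i\in D_{\tau_i}$ along every such walk.

\begin{theorem}\label{finite}
The following are equivalent:
\begin{enumerate}
\item $\wN(\LL)\le p$.
\item There is a saturated $p$-cover.
\item There is a $p$-cover.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). Take a $p$-system whose congruence refines $W_0$. For $K\in G_\tau$, put
\[\widehat K=\bigcap\{L_q:q\in D_\tau,\ K\subseteq L_q\},\]
and let $B_\tau=\{\widehat K:K\in G_\tau\}$.

Consider an edge $\tau\xrightarrow z\tau'$, and let $K\in G_\tau$ and $K'\in G_{\tau'}$ satisfy $K'\subseteq(zy_{\tau'})^{-1}K$. If $q\in D_\tau$ and $K\subseteq L_q$, then $qz\in D_{\tau'}$ and $K'\subseteq L_{qzy_{\tau'}}=L_{qz}$. Therefore $\widehat{K'}\subseteq z^{-1}\widehat K$.

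Now take a walk as in the definition, and let $\beta\in(z_1\cdots z_k)^{-1}\LL$. The words $z_1\cdots z_k$ and $z_1y_{\tau_1}\cdots z_ky_{\tau_k}$ reach the same state of $\mathcal A$. So $z_1y_{\tau_1}\cdots z_ky_{\tau_k}\beta\in\LL$. By (\ref{step}), there are $K_i\in G_{\tau_i}$ with $K_0=\LL$, $K_i\subseteq(z_iy_{\tau_i})^{-1}K_{i-1}$, and $\beta\in K_k$. By the previous paragraph, $\widehat{K_i}\in S_i$ for all $i$. Hence $\beta\in\bigcup S_k$.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1). We cut each word into the edges of a walk, by a rule that a convex congruence can follow. For a word $\alpha$, let $\alpha(i,j]$ be the factor occupying positions $i+1,\dots,j$, and let $c_j$ be the $W_0$-class of $\alpha(0,j]$. Call an interval $[i,j]$, with $0\le i<j\le|\alpha|$, \emph{stable} if the pair $(Q\alpha(i,j],c_j)$ is stable.

Let $N=2^n|W_0|$. Every interval $[i,i+N+1]$ contains a stable interval, because the pairs $(Q\alpha(i,j],c_j)$ for $i<j\le i+N+1$ cannot all be distinct. Hence the stable intervals that are minimal under inclusion have length at most $N+1$. None of them contains another, so their left ends and their right ends increase together. Call their right ends \emph{checkpoints}, and give each checkpoint the type of the corresponding stable pair. Whether $j$ is a checkpoint, and its type, depend only on $\alpha(0,j]$. Among any $N+1$ consecutive positive positions there is a checkpoint.

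Let $[i,j]$ and $[i',j']$ be consecutive minimal stable intervals, of types $\tau$ and $\tau'$, and let $z=\alpha(j,j']$. Since $i<i'$, we have $Q\alpha(i,j]z\subseteq Q\alpha(i',j']$. Also $c_jz\subseteq c_{j'}$, and hence $Q_{c_j}z\subseteq Q_{c_{j'}}$. So $\tau\xrightarrow z\tau'$ is an edge. Likewise, the prefix ending at the first checkpoint labels an edge from $\tau_0$. The checkpoints of $\alpha$ thus define a walk from $\tau_0$.

Let $\tau(\alpha)$ be the last type of this walk, and let $z(\alpha)$ be the suffix of $\alpha$ after the last checkpoint (all of $\alpha$ if there is none). Then $|z(\alpha)|\le N$. Both $\tau(\alpha)$ and $z(\alpha)$ are determined by the last $2N+1$ letters of $\alpha$ and the $W_0$-classes of its last $2N+2$ prefixes. Equivalently, they are determined by the membership of $\alpha$ in the regular convex sets $cz$ with $|z|\le2N+1$. By Lemma~\ref{convex}(1), they are constant on the classes of some convex congruence $W$. We write $\tau(w)$ and $z(w)$ for their values on the class $w$.

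Build an NFA with the states $(w,K)$, where $K\in B_{\tau(w)}$. The initial state is $([\epsilon],\LL)$, and $(w,K)$ is final if $z(w)\in K$. If $z([wa])\neq\epsilon$, the letter $a$ leads from $(w,K)$ to $([wa],K)$. Otherwise a checkpoint has been reached, and $a$ leads to all the states $([wa],K')$ with $K'\subseteq(z(w)a)^{-1}K$.

After reading $\alpha\in w$, this NFA is in the states $(w,K)$ with $K\in S_k$, where $S_k$ is computed along the walk of $\alpha$. It accepts if and only if $z(\alpha)\in\bigcup S_k$, that is, if and only if $\alpha\in\LL$. Each class reaches at most $p$ states, so Theorem~\ref{MN} applies.
\end{proof}

\section{Testing the Width}

\subsection{Is the Width of $\LL$ at Most $p$?}

There are finitely many saturated assignments. To check one, note that an edge $\tau\xrightarrow z\tau'$ matters only through the map that $z$ induces on $D_\tau$. These maps can be listed by searching the graph whose nodes are the pairs consisting of a map $D_\tau\to Q$ and a class of $W_0$. We then explore the triples $(\tau_k,q,S_k)$, with $q=sz_1\cdots z_k$, that arise along walks from $\tau_0$, and test whether $\bigcup S_k=L_q$.

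The congruence $W_0$ is computable from $\RR$ in polynomial time. Indeed, the elements of $\mathcal X$ have period at most $|\RR|$, so they are sorted by their last $2|\RR|$ letters. The stable pairs are then found by cycle detection.

\begin{theorem}\label{upper}
Deciding whether $\wN(\LL)\le p$ is in NEXPTIME when $p$ and an NFA for $\LL$ are given. For each fixed $p$, it is in NP when a DFA is given.
\end{theorem}
\begin{proof}
Suppose that an NFA with $k$ states is given. We may assume $p<k$. Then $n\le2^k$, and words induce at most $2^{k^2}$ distinct maps $Q\to Q$. Let $\RR$ consist of the recurrent sets of the form $Qz$. The number of types, the size of a saturated assignment, and the graphs searched above are all $2^{O(k^2)}$. An inclusion between unions of intersections of residuals is tested by running through the maps induced by words. So a saturated cover can be guessed and checked in exponential time.

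Now fix $p$, suppose that a DFA is given, and let $\RR$ consist of all recurrent sets. We claim that if $\wN(\LL)\le p$, then recurrent sets have at most $2^{p+1}$ elements. Let $z\neq\epsilon$ fix $D$ pointwise, and choose a word $\alpha_q$ reaching each $q\in D$. For large $M$, the words $\alpha_qz^M$ lie in at most two classes of a $p$-system, by Lemma~\ref{convex}(3). Their residuals are distinct, and the words of one class have at most $2^p$ residuals. This proves the claim.

Every non-empty subset of a recurrent set is recurrent. So we search for a recurrent set of size $2^{p+1}+1$, and reject if there is one. Otherwise all the sets $D_\tau$ have bounded size, and there are polynomially many types and maps. Each inclusion test involves boundedly many residuals and is done in a product automaton of polynomial size. So a saturated cover can be guessed and checked in polynomial time.
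\end{proof}

All the constructions in Theorems~\ref{MN} and~\ref{finite} that lead from a saturated cover to an NFA are effective. Hence:

\begin{corollary}
Given a regular language $\LL$, one can compute $\wN(\LL)$ and an NFA for $\LL$ of that width.
\end{corollary}

\subsection{Is the Width of $\LL$ at Most Three?}

For a type $\tau$, let $\Lambda_\tau=\gen{\{L_q:q\in D_\tau\}}$. Along an edge $\tau\xrightarrow z\tau'$, the quotient by $z$ maps $\Lambda_\tau$ into $\Lambda_{\tau'}$.

Let $\Lambda$ be a finite family of languages that contains $\emptyset$ and is closed under union. A member is \emph{irreducible} if it is non-empty and is not a union of strictly smaller members. The irreducible members form a set $J(\Lambda)$, and $\gen{J(\Lambda)}=\Lambda$.

\begin{corollary}\label{two}
For $p\le2$, we have $\wN(\LL)\le p$ if and only if $|J(\Lambda_\tau)|\le p$ for every type $\tau$.
\end{corollary}
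\begin{proof}
If the condition holds, the families $J(\Lambda_\tau)$ form a $p$-cover. Conversely, if the width is at most $p$, then $\Lambda_\tau\subseteq\gen{G_\tau}$ by (\ref{rows}). One language yields a single non-empty union. Two languages yield at most three, and one of the three is the union of the others.
\end{proof}

For $p=3$ the irreducible members no longer suffice, but we shall see that there is at most one alternative to them.

\begin{definition}
A \emph{basis} of $\Lambda$ is a set $B$ of at most three non-empty languages with $\Lambda\subseteq\gen B$. It \emph{splits} a triple $(P,P',P'')\in\Lambda^3$ if $P$ is a union of members of $B$, each contained in $P'$ or in $P''$. The triple is \emph{trivial} if $P$ is a union of members of $\Lambda$, each contained in $P'$ or in $P''$. A basis is \emph{special} if it splits a non-trivial triple.
\end{definition}

Every basis splits all trivial triples. If $J(\Lambda)$ is a basis, it splits no others. Given a basis with members $K_1,K_2,\dots$, put $R(P)=\{i:K_i\subseteq P\}$ for $P\in\Lambda$. Then $P=\bigcup_{i\in R(P)}K_i$, and $P\subseteq P'$ if and only if $R(P)\subseteq R(P')$. We abbreviate $\{1,2\}$ to $12$, and so on.

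\begin{lemma}\label{three}
Let $B$ be a basis of $\Lambda$.
\begin{enumerate}
\item If $B$ is not special, then $|J(\Lambda)|\le3$.
\item If $B$ is special, put $K_i^*=\bigcap\{P\in\Lambda:K_i\subseteq P\}$. Then $B^*=\{K_1^*,K_2^*,K_3^*\}$ is a basis that splits the same triples as $B$, and it is the same for all special bases $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that there are four irreducible members. None of their four $R$-sets is a union of the others. So $123$ is not among them, since the other three would then be the non-empty subsets of a pair. Nor are all three singletons among them. Thus two of the sets are pairs, say $R(P)=12$ and $R(P')=23$. One of the remaining two differs from $2$, so by symmetry we may assume that $R(P'')$ is $1$ or $13$. Then $B$ splits $(P,P',P'')$. The triple is non-trivial, because $P$ is irreducible and lies in neither $P'$ nor $P''$.

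(2) Suppose that $B$ splits a non-trivial triple $(P,P',P'')$. Let $E'$ be the union of the $K_i$ with $i\in R(P)\cap R(P')$, and define $E''$ likewise. Then $P=E'\cup E''$, and one of the two is not in $\Lambda$, say $E'$. So $R(P)\cap R(P')$ is non-empty and differs from both $R(P)$ and $R(P')$. After renumbering, $R(P)=12$, $R(P')=23$, and $K_2=E'\notin\Lambda$. The set $R(P'')$ contains $1$, since $P\ne K_2$. It does not contain $12$, since the triple is non-trivial. Hence $R(P'')$ is $1$ or $13$.

In particular, a basis splits a non-trivial triple only if $R(P)\subseteq R(P')\cup R(P'')$, and the converse is clear. The family $B^*$ is a basis with the same map $R$ as $B$, so it splits the same triples.

The image of $R$ contains $12$, $23$, $123$, and at least one of $1$ and $13$. It does not contain $2$. Consequently, up to renumbering, the $R$-sets of the irreducible members form one of the families
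\[\{1,12,23\},\qquad\{12,13,23\},\qquad\{1,3,12,23\},\qquad\{1,12,13,23\}.\]
These four families are pairwise non-isomorphic as partial orders. For each of them, every order automorphism is induced by a permutation of $\{1,2,3\}$. So $\Lambda$ determines $R$ on $J(\Lambda)$, up to renumbering.

The only other non-empty members of $\Lambda$ are the largest one, whose $R$-set is $123$, and, in the third case, $K_1\cup K_3$. The $R$-set of the latter is $13$ unless it is the largest member. Hence $\Lambda$ determines $R$ up to renumbering, and $R$ determines $B^*$.
\end{proof}

The \emph{candidates} for a type $\tau$ are $J(\Lambda_\tau)$, if it has at most three members, and $B^*$, if $\Lambda_\tau$ has a special basis $B$. By Lemma~\ref{three}, there are at most two candidates, and every basis of $\Lambda_\tau$ splits exactly the same triples as one of them.

\begin{lemma}\label{twosat}
We have $\wN(\LL)\le3$ if and only if one can choose a candidate $B_\tau$ for every type so that, for every edge $\tau\xrightarrow z\tau'$,
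\begin{equation}\label{prop}
B_\tau\text{ splits }(P,P',P'')\ \Longrightarrow\ B_{\tau'}\text{ splits }(z^{-1}P,z^{-1}P',z^{-1}P'').
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\wN(\LL)\le3$. By (\ref{rows}), the non-empty members of $G_\tau$ form a basis of $\Lambda_\tau$. These bases satisfy (\ref{prop}). This follows from (\ref{step}), because $(zy_{\tau'})^{-1}P=z^{-1}P$ for all $P\in\Lambda_\tau$. Replace each basis by a candidate that splits the same triples.

Conversely, assume (\ref{prop}). The only candidate for $\tau_0$ is $\{\LL\}$. To prove that the candidates form a cover, it is enough, by induction along walks, to show the following for every edge $\tau\xrightarrow z\tau'$:
\begin{quote}
If $S\subseteq B_\tau$ and $\bigcup S\in\Lambda_\tau$, then $z^{-1}\bigcup S$ is a union of members of $B_{\tau'}$, each contained in $z^{-1}K$ for some $K\in S$.
\end{quote}
This is clear if $S\subseteq\Lambda_\tau$, since then $z^{-1}K\in\Lambda_{\tau'}$ for each $K\in S$.

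Otherwise $B_\tau=\{K_1,K_2,K_3\}$ is the special candidate, and we may assume that $K_1\in S\setminus\Lambda_\tau$. The language $K_1$ is the intersection of the members of $\Lambda_\tau$ containing it, and there is no least such member. So there are $P_{12},P_{13}\in\Lambda_\tau$ with $R$-sets $12$ and $13$, and $K_1=P_{12}\cap P_{13}$.

Since $S\neq\{K_1\}$, the set $S$ is $\{K_1,K_2\}$, or $\{K_1,K_3\}$, or the union of these two. It therefore suffices to treat $S=\{K_1,K_2\}$, whose union is $P_{12}$. We have $K_2=P_{12}\cap P''$ for some $P''\in\Lambda_\tau$. Indeed, either $K_2\in\Lambda_\tau$, or the argument just given for $K_1$ applies to $K_2$.

Thus $B_\tau$ splits $(P_{12},P_{13},P'')$. By (\ref{prop}), $z^{-1}P_{12}$ is a union of members of $B_{\tau'}$, each contained in $z^{-1}(P_{12}\cap P_{13})=z^{-1}K_1$ or in $z^{-1}(P_{12}\cap P'')=z^{-1}K_2$.
\end{proof}

\begin{theorem}\label{poly}
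For $p\le3$, deciding whether $\wN(\LL)\le p$ is in P when a DFA is given, and in PSPACE when an NFA is given.
\end{theorem}
\begin{proof}
Given a DFA, proceed as in Theorem~\ref{upper}: reject if a recurrent set is too large, and otherwise list the polynomially many types and edge maps. Each $\Lambda_\tau$ has bounded size. For $p\le2$, apply Corollary~\ref{two}.

For $p=3$, find the special candidate of each type by trying all sets of three intersections of members of $\Lambda_\tau$. A special basis of this form is equal to its own $B^*$. Each type has at most two candidates, and (\ref{prop}) constrains two types at a time. So the condition of Lemma~\ref{twosat} is a 2-SAT instance of polynomial size.

The whole procedure, including minimisation and 2-SAT, is a fixed composition of logarithmic-space computations and graph reachability tests. It therefore runs in space $O(\log^2 m)$ on inputs of size $m$. Given an NFA, run it on the powerset automaton, whose description can be generated on demand in polynomial space.
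\end{proof}

\subsection{Is the Width of $\LL$ at Most Four?}

With four languages per class, there is enough freedom to encode a colouring. Let $\Omega=\{1,\dots,6\}$. Let $\FF$ be the family of eight sets consisting of $\Omega$, $\{4,5,6\}$, and the sets $\Omega\setminus\{r\}$ for $r\in\Omega$.

A \emph{frame} is a list $U=(U_1,\dots,U_4)$ of subsets of $\Omega$ such that every member of $\FF$ is a union of some of them. In a frame, the six sets $e(r)=\{x:r\in U_x\}$ are pairwise incomparable. By Sperner's theorem \cite{Spe28}, a four-element set has only one antichain of six subsets, namely its pairs. So $e$ is a bijection from $\Omega$ to the edges of the complete graph on four vertices. Each $U_x$ then has three elements, and hence the edges $e(4),e(5),e(6)$ share a vertex. Conversely, every bijection with this property defines a frame.

The \emph{colour} of a frame is the element $t\in\{1,2,3\}$ for which $e(t)$ is disjoint from $e(4)$. All three colours occur. For $1\le i<j\le3$, put
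\[T^{=}_{ij}=\Omega^2\setminus\{(4,4),(i,i),(j,j)\},\qquad
T^{\neq}_{ij}=\Omega^2\setminus\{(4,4),(i,j),(j,i)\}.\]
For each of these six relations $T$, the set $T(r)=\{c:(r,c)\in T\}$ belongs to $\FF$. Two frames $U,V$ are \emph{$T$-compatible} if $T$ is a union of rectangles $U_x\times V_y$.

\begin{lemma}\label{frames}
Let $U,V$ be frames of colours $t,t'$. They fail to be $T^=_{ij}$-compatible exactly when $\{t,t'\}=\{i,j\}$. They fail to be $T^{\neq}_{ij}$-compatible exactly when $t=t'\in\{i,j\}$.
\end{lemma}
\begin{proof}
The three pairs missing from $T$ match the rows $4,i,j$ with the columns $4,i,j$. In $U$, the edges $e(4),e(i),e(j)$ form a star if $t\notin\{i,j\}$. Otherwise they form a path, whose middle edge is the element of $\{i,j\}$ other than $t$. The same holds in $V$. So we must show that compatibility fails exactly when both frames give paths and their middle edges are not matched.

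\emph{One frame gives a star.} By symmetry, let it be $U$. Each leaf $x$ of the star lies on one matched row. Let $c_x$ be the partner of that row. The rectangle $U_x\times(\Omega\setminus\{c_x\})$ is contained in $T$, and it is a union of rectangles $U_x\times V_y$. These three rectangles cover $T$, since the edge of every unmatched row joins two leaves.

\emph{Two paths with matched middle edges.} Number the vertices $1,\dots,4$ along each path, starting at the free end of $e(4)$. Matched edges then have the same ends, so $U_x\times V_y\subseteq T$ whenever $|x-y|\ge2$. Suppose that a row with ends $x<x'$ and a column with ends $y<y'$ lie in no such rectangle. Then $x'-y\le1$ and $y'-x\le1$, which forces $x=y$ and $x'=y'=x+1$. So the row and the column are matched.

\emph{Two paths with unmatched middle edges $r$ and $c$.} Then $(r,c)\in T$. A rectangle $U_x\times V_y$ containing $(r,c)$ has two of the three matched rows and two of the three matched columns. It therefore contains a matched pair and is not contained in $T$.
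\end{proof}

Given a graph $H$, the \emph{constraints} are the triples $(v,T^=_{ij},v)$ for its vertices $v$, and $(u,T^{\neq}_{ij},v)$ for its edges $uv$, for all $i<j$. By Lemma~\ref{frames}, $H$ is $3$-colourable if and only if there are frames $U^v,V^v$, for all vertices $v$, such that $U^u,V^v$ are $T$-compatible for every constraint $(u,T,v)$.

Our reductions share the following form. There is a separator $\sep$. Each vertex $v$ has two \emph{blocks} $\ell_v$ and $m_v$, which are non-empty words without $\sep$. Each constraint $(u,T,v)$ has a \emph{crossing word} $\kappa$, which ends with $\sep$. There are initial letters $r\in\Omega$ and $Y\in\FF$, and separate final letters $X\in\FF$ and $c\in\Omega$. The \emph{test words} of $m_v$ are the letters $c$. Those of $\ell_u$ are the letters $X$ and the words $\kappa m_v^Mc$, where $M\ge1$ and $\kappa$ is the crossing word of a constraint $(u,T,v)$.

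\begin{lemma}\label{read}
Let $p\ge4$, and suppose that the following hold for all $M\ge1$.
\begin{enumerate}
\item For all vertices $u,v$, and in the last line for all constraints $(u,T,v)$,
\begin{align*}
r\,\sep\,\ell_u^M\,X\in\LL&\iff r\in X,\\
Y\,\sep\,m_v^M\,c\in\LL&\iff c\in Y,\\
r\,\sep\,\ell_u^M\,\kappa\,m_v^M\,c\in\LL&\iff(r,c)\in T.
\end{align*}
\item For each block $b$, there are $p-4$ pairs of letters $(e_i,d_i)$ such that the residual of $e_i\sep b^M$ contains $d_i$, no $d_j$ with $j\neq i$, and no test word of $b$.
\end{enumerate}
If $\wN(\LL)\le p$, then $H$ is $3$-colourable.
\end{lemma}
\begin{proof}
Take a $p$-system. For a block $b$, the sets $\Sigma^*\sep b^M$, $M\ge1$, are pairwise disjoint. By Lemma~\ref{convex}(2), we can choose $M$ so that, for every $b$, the set $\Sigma^*\sep b^M$ lies in a single class. Let $G_b$ be the family of that class.

For each $i$, some member of $G_b$ contains $d_i$ and is contained in the residual of $e_i\sep b^M$. These $p-4$ members are distinct and contain no test word of $b$. List the remaining members, adding empty languages if necessary, as $K^u_1,\dots,K^u_4$ for $b=\ell_u$ and as $N^v_1,\dots,N^v_4$ for $b=m_v$. Put
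\[U^u_x=\{r:K^u_x\subseteq(r\sep\ell_u^M)^{-1}\LL\},\qquad V^v_y=\{c:c\in N^v_y\}.\]
Each $X\in\FF$ is the union of the sets $U^u_x$ for which the letter $X$ belongs to $K^u_x$. Each $Y\in\FF$ is the union of the sets $V^v_y$ with $N^v_y\subseteq(Y\sep m_v^M)^{-1}\LL$. So $U^u$ and $V^v$ are frames.

Let $(u,T,v)$ be a constraint and $(r,c)\in T$. The test word $\kappa m_v^Mc$ belongs to some $K^u_x$ with $r\in U^u_x$. The language $(\kappa m_v^M)^{-1}K^u_x$ is a union of members of $G_{m_v}$. So it includes some $N^v_y$ that contains $c$. For all $(r',c')\in U^u_x\times V^v_y$, we then have $r'\sep\ell_u^M\kappa m_v^Mc'\in\LL$. Hence $(r,c)\in U^u_x\times V^v_y\subseteq T$, and the frames are $T$-compatible.
\end{proof}

\begin{theorem}\label{np}
For each fixed $p\ge4$, deciding whether $\wN(\LL)\le p$ is NP-hard when a DFA is given.
\end{theorem}
\begin{proof}
We reduce from $3$-colourability. The blocks and the six relations $T$ are new letters, and the crossing word of $(u,T,v)$ is $T\sep$. Let $\LL$ be the union of the languages
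\begin{align*}
&r\,\sep\,\ell_u^+\,X&&(r\in X),\\
&Y\,\sep\,m_v^+\,c&&(c\in Y),\\
&r\,\sep\,\ell_u^+\,T\,\sep\,m_v^+\,c&&((u,T,v)\text{ a constraint},\ (r,c)\in T),\\
&e_i\,\sep\,b^+\,d_i&&(b\text{ a block},\ 1\le i\le p-4).
\end{align*}
We call the words of the last kind \emph{padding}. The language has a DFA of polynomial size, and Lemma~\ref{read} applies to it.

Conversely, let $H$ be $3$-colourable, and choose compatible frames $U^v,V^v$. We build an NFA with four \emph{frame states} $(b,x)$ and $p-4$ padding states for each block $b$, all looping on $b$.
\begin{itemize}
\item[-] The word $r\sep\ell_u$ leads to the states $(\ell_u,x)$ with $r\in U^u_x$.
\item[-] The word $Y\sep m_v$ leads to the states $(m_v,y)$ with $V^v_y\subseteq Y$.
\item[-] The state $(\ell_u,x)$ accepts $X$ if $U^u_x\subseteq X$. The state $(m_v,y)$ accepts $c$ if $c\in V^v_y$.
\item[-] For a constraint $(u,T,v)$, the word $T\sep m_v$ leads from $(\ell_u,x)$ to the states $(m_v,y)$ with $U^u_x\times V^v_y\subseteq T$.
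\item[-] The word $e_i\sep b$ leads to the $i$-th padding state of $b$, which accepts $d_i$.
\end{itemize}
An intermediate state records its state of departure and the letters read since. There is a single final state. By the definitions of frame and compatibility, the NFA accepts $\LL$. The last three letters determine the current state up to at most $p$ choices, so the NFA is $p$-local.
\end{proof}

\begin{theorem}\label{nexp}
Deciding whether $\wN(\LL)\le p$ is NEXPTIME-hard for each fixed $p\ge4$ when an NFA is given. It is also NEXPTIME-hard when $p$ and a DFA are given.
\end{theorem}
\begin{proof}
It is NEXPTIME-complete to decide whether a graph $H$ on $\{0,1\}^k$, whose adjacency relation is given by a Boolean circuit, is $3$-colourable \cite{PY86}. For each of the six relations $T$, construct a 3-CNF formula $\Phi_T(u,v,g)$ that is satisfiable in the auxiliary bits $g$ exactly when $(u,T,v)$ is a constraint. The blocks are now $\ell_v=\ell v$ and $m_v=mv$, where $\ell$ and $m$ are letters. The crossing word of a constraint is $Tg\sep$, for some satisfying $g$.

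A \emph{route} is a word of one of the forms
\[\sep\,\ell_{u_1}\cdots\ell_{u_a},\qquad\sep\,m_{v_1}\cdots m_{v_b},\qquad
\sep\,\ell_{u_1}\cdots\ell_{u_a}\,Tg\sep\,m_{v_1}\cdots m_{v_b}\qquad(a,b\ge1),\]
with arbitrary vertices and arbitrary bits $g$. Each block after the first is a \emph{step}. In the third form, $Tg\sep m_{v_1}$ counts as one step, the \emph{crossing}.

Steps are subject to polynomially many \emph{checks}, numbered $1,\dots,h$. There is one check for each of the $k$ bit positions. A step other than the crossing fails it if it differs from the preceding block in that position. There is also one check for each clause of each $\Phi_T$. A crossing with the letter $T$ fails it if $(u_a,v_1,g)$ falsifies that clause. Each single check can be monitored by a DFA of polynomial size.

A word of $\LL$ will consist of an initial letter, a route, and a final letter. Its \emph{row} is an element $r\in\Omega$ while it reads $\ell$-blocks, and an element $Y\in\FF$ while it reads $m$-blocks. The initial letter gives the first row, which must be of the kind matching the first block. A crossing changes the row from $r$ to $T(r)$. The \emph{ordinary} final letters are the letters $X$ after an $\ell$-block and the letters $c$ after an $m$-block. Such a letter \emph{fits} the row if $r\in X$, respectively $c\in Y$. A padding word is now $e_i$, followed by any route without a crossing, followed by $d_i$.

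\medskip\noindent\emph{NFA input.} Let $\LL$ contain the padding words for $1\le i\le p-4$. Let it also contain the words with an ordinary final letter in which that letter fits the row or some step fails some check. An NFA of polynomial size either follows the row or guesses a failed check. The words occurring in Lemma~\ref{read} pass all checks, so the lemma applies.

If $H$ is $3$-colourable, take the NFA of Theorem~\ref{np}, which now has exponential size. On a step that passes all checks, it behaves as before. On any other step, every frame state goes to all four frame states of the new block. The $i$-th padding state goes to the $i$-th padding state of the new block on every step other than a crossing.

Some frame state is always active on a non-padding route. After a failure, the sets $U^u_x$ or $V^v_y$ of the active states always cover $\Omega$, and while $\ell$-blocks are being read all four states are active. So every ordinary final letter is then accepted. Thus the NFA accepts $\LL$. Its states record only a bounded suffix of the input and one of $p$ labels, so it is $p$-local.

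\medskip\noindent\emph{DFA input.} A small DFA cannot guess the failed check, so we let the initial letter name it. The initial letters are now pairs $(\rho,j)$, where $\rho$ is a row and $j\in\{0,\dots,h\}$ is a \emph{mode}. We identify $r$ with $(r,0)$ and $Y$ with $(Y,0)$. A mode $j\ge1$ becomes $0$ as soon as a step fails check $j$. The mode does not change otherwise.

An ordinary final letter is accepted if it fits the row and the mode is $0$. A new final letter $d_{\rho,j}$, for $j\ge1$, is accepted if the row is $\rho$ and the mode is $0$ or $j$. We also include the padding words for $1\le i\le2h$, but only with routes made of $\ell$-blocks. This language $\LL$ has a DFA of polynomial size. Put $p=4+8h$.

The pairs $((\rho,j),d_{\rho,j})$ with $j\ge1$, together with the padding pairs, satisfy condition (2) of Lemma~\ref{read}. There are $6h+2h$ of them for an $\ell$-block, and $8h$ for an $m$-block. Condition (1) holds as well, so the lemma applies.

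Conversely, let $H$ be $3$-colourable. For each block, take the four frame states, the padding states if it is an $\ell$-block, and one state $[\rho,j]$ for each row $\rho$ of that block and each $j\ge1$. This makes $p$ states per block. The state $[\rho,j]$ accepts $d_{\rho,j}$. Frame states and padding states accept the same final letters as before.

We represent row $\rho$ in mode $j\ge1$ by the single state $[\rho,j]$. We represent row $\rho$ in mode $0$ by all the states $[\rho,1],\dots,[\rho,h]$, together with a set of frame states. For $\rho=r$, these are the states with $r\in U^u_x$. For $\rho=Y$, they may be any states whose sets $V^v_y$ have union $Y$. Each representation accepts exactly the right final letters. The initial letter and the first block lead to a representation of the initial row and mode.

On a step that changes the row from $\rho$ to $\rho'$, possibly with $\rho'=\rho$, the states move as follows.
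\begin{itemize}
\item[-] If the step passes check $j$, then $[\rho,j]$ goes to $[\rho',j]$. If it fails check $j$, then $[\rho,j]$ goes to an entire representation of $\rho'$ in mode $0$ at the new block.
\item[-] If the step passes all checks, the frame states move as in Theorem~\ref{np}. Otherwise they have no transition.
\item[-] Padding states move as in the NFA case.
\end{itemize}
These moves preserve representations. For a mode $j\ge1$ this is immediate. For mode $0$ and a step that passes all checks, it follows from compatibility. For mode $0$ and a step that fails some check $j$, the state $[\rho,j]$ restores the whole representation. So the NFA accepts $\LL$, and it is $p$-local as before.
\end{proof}

The last lower bound is known for $p=1$ \cite{DMP23}.

\begin{theorem}\label{pspace}
For each fixed $p\ge1$, deciding whether $\wN(\LL)\le p$ is PSPACE-hard when an NFA is given.
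\end{theorem}
\begin{proof}
It is PSPACE-complete to decide whether a non-empty language $E\subseteq\Gamma^*$, given by an NFA, is equal to $\Gamma^*$ \cite{MS72}. Using new letters, put
\[\LL=\bigcup_{i<p}e_i\sep\ell^+d_i\ \cup\ e_p\sep\ell^+f\,\Gamma^*\ \cup\ e_{p+1}\sep\ell^+fE.\]
If $E=\Gamma^*$, then $\LL$ has a $p$-local NFA with $p$ loops on $\ell$.

Otherwise, consider any system for $\LL$, and a class containing $\Sigma^*\sep\ell^M$ for some $M$. Its family has a non-empty member inside each $\ell^*d_i$, a non-empty member inside $\ell^*fE$, and a member containing a word of $f(\Gamma^*\setminus E)$. These $p+1$ members are distinct.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The upper bounds are Theorems~\ref{upper} and~\ref{poly}. The lower bounds are Theorems~\ref{np}, \ref{nexp}, and~\ref{pspace}.

To pass to a binary alphabet, encode the $i$-th letter as $01^i0$. The input automata grow only polynomially. No codeword is a prefix or a suffix of another. So the sets of binary words ending with the encoding of $\sep b^M$ are still pairwise disjoint for different $M$, and the arguments of Lemma~\ref{read} and Theorem~\ref{pspace} apply to the encoded words.

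In the other direction, a $p$-local NFA is simulated by storing the bits of the current codeword until it is complete. On prefixes of encoded words, a bounded number of final bits determines both the stored bits and the last $k$ decoded letters. So the simulating NFA is $p$-local too.
\end{proof}

\section{Conclusions and Open Problems}

An NFA of width $p$ amounts to $p$ languages for each class of a convex congruence. The congruence can be arbitrarily fine, but only the families at finitely many types matter. For $p\le2$ there is a canonical choice at each type. For $p=3$ there are at most two candidates, and for $p=4$ the choices can encode graph colourings. This accounts for the point at which the polynomial test for Wheeler languages ceases to extend.

We leave the following questions open.
\begin{enumerate}
\item Our polynomials for $p=2$ and $p=3$ have not been optimised. What are the best exponents?
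\item How many states can be necessary for an NFA of width $\wN(\LL)$, as a function of the size of the minimum DFA?
\item For fixed $p\ge4$, how well can the least width be approximated in polynomial time on languages of width at most $p$?
\end{enumerate}

\end{document}
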